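\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\title[A second moment proof of Gaussian limits]{A Second Moment Proof of\\ Gaussian Limits for Subcritical Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
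We give a short, self-contained proof of the criterion of Caravenna and Cottini for the asymptotic Gaussianity of polynomial chaos, under its original assumptions. Neither hypercontractivity nor an invariance principle is needed. In their place we show, by Taylor's formula and Chebyshev's inequality, that normalized multi-linear polynomials of bounded degree inherit the \emph{uniform integrability of the squares} from their variables. The same argument covers Wiener chaos.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit a central limit theorem for \emph{polynomial chaos} due to Caravenna and Cottini \cite[Theorem~2.1]{CC22}. It states that a multi-linear polynomial of independent random variables is close to Gaussian when most of its variance is carried by monomials of bounded degree, each lying inside one of many disjoint ``boxes'' of small variance. In contrast with the Fourth Moment Theorem \cite{NP05,NPR10}, only second moments have to be computed. The criterion was applied in \cite{CC22} to two-dimensional directed polymers, and its scope was later investigated in \cite{CCP25}.

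Although the assumptions concern second moments, the proof in \cite{CC22} passes through higher ones. These may be infinite, so the underlying variables are first exchanged for Gaussians. This requires a bound on their influences and the \emph{invariance principle} of \cite{CSZ17a}, which extends \cite{MOO10} (see also \cite{Rot79}). The third moment of each box is then controlled by \emph{hypercontractivity}. Our aim is to show that one elementary lemma can take the place of all these tools. The paper is organized as follows.

\smallskip

In Section~\ref{sec:results} we recall the criterion, for polynomial chaos in Theorem~\ref{th:main} and for Wiener chaos in Theorem~\ref{th:wiener}. We also state our key tool, Lemma~\ref{lem:ui}, and we discuss its relation to earlier work.

\smallskip

Sections~\ref{sec:lemma} and~\ref{sec:main} contain the whole proof of Theorem~\ref{th:main}. Apart from elementary inequalities, they rely only on L\'evy's continuity theorem. In Section~\ref{sec:wiener} we deduce Theorem~\ref{th:wiener}. We do not return to the applications to directed polymers, for which we refer to \cite[Section~3]{CC22}.

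\section{Gaussian limits and uniform integrability}
\label{sec:results}

We keep the setting and most of the notation of \cite{CC22}.

\subsection{Polynomial chaos}

Fix a countable index set $\bbT$. For every $N\in\N$, let $(\eta^N_t)_{t\in\bbT}$ be independent random variables such that
\begin{equation}\label{eq:eta}
	\bbE[\eta^N_t]=0\,,\qquad \bbE[(\eta^N_t)^2]=1\,.
\end{equation}
Their laws may depend on both $N$ and $t$, provided that their squares are uniformly integrable:
\begin{equation}\label{eq:ui}
	\tau(L):=\sup_{N\in\N,\ t\in\bbT}\bbE\big[(\eta^N_t)^2\,\ind_{\{|\eta^N_t|>L\}}\big]
	\ \xrightarrow[\,L\to\infty\,]{}\ 0\,.
\end{equation}
Throughout, $A$ denotes a finite subset of $\bbT$. The monomials $\eta^N(A):=\prod_{t\in A}\eta^N_t$, with $\eta^N(\emptyset):=1$, are orthonormal in $L^2$. Given square summable real coefficients $q_N(\cdot)$ with $q_N(\emptyset)=0$, we define
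\begin{equation}\label{eq:X}
	X_N:=\sum_{A\subset\bbT}q_N(A)\,\eta^N(A)\,,\qquad
	\sigma_N^2(\bbB):=\sum_{A\subset\bbB}q_N(A)^2\quad\text{for }\bbB\subset\bbT\,,
\end{equation}
and we write $r_N(K):=\sum_{|A|>K}q_N(A)^2$ for the variance carried by degrees larger than~$K$. The criterion has three assumptions.
\begin{enumerate}
\item \emph{Limiting second moment}:
\begin{equation}\label{eq:h1}
	\lim_{N\to\infty}\sigma_N^2(\bbT)=\sigma^2\in(0,\infty)\,.
\end{equation}
\item \emph{Subcriticality}:
\begin{equation}\label{eq:h2}
	\lim_{K\to\infty}\ \limsup_{N\to\infty}\ r_N(K)=0\,.
\end{equation}
\item \emph{Spectral localization}: for all $M,N\in\N$ there are pairwise disjoint sets $\bbB_1,\ldots,\bbB_M\subset\bbT$, called boxes and allowed to depend on $M$ and $N$, such that
\begin{equation}\label{eq:h3}
	\lim_{M\to\infty}\ \lim_{N\to\infty}\ \sum_{j=1}^M\sigma_N^2(\bbB_j)=\sigma^2\,,\qquad
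	\lim_{M\to\infty}\ \limsup_{N\to\infty}\ \max_{1\le j\le M}\sigma_N^2(\bbB_j)=0\,.
\end{equation}
\end{enumerate}

The result that we prove is \cite[Theorem~2.1]{CC22}.

\begin{theorem}[Criterion for polynomial chaos]\label{th:main}
Assume \eqref{eq:eta}, \eqref{eq:ui} and \eqref{eq:h1}--\eqref{eq:h3}. Then $X_N$ converges in distribution to $\cN(0,\sigma^2)$ as $N\to\infty$.
\end{theorem}

Our proof rests on the fact that property \eqref{eq:ui} extends from single variables to polynomials. For an integer $K\ge0$, let $\cP_K$ be the set of all random variables of the form
\begin{equation}\label{eq:PK}
	Y=\sum_{|A|\le K}q(A)\,\eta^N(A)\qquad\text{with}\qquad N\in\N\,,\quad
	\sum_{|A|\le K}q(A)^2\le1\,.
\end{equation}
Here a constant term $q(\emptyset)$ is allowed.

\begin{lemma}[Uniform integrability in bounded degree]\label{lem:ui}
Assume \eqref{eq:eta} and \eqref{eq:ui}. Then, for every $K\ge0$,
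\begin{equation}\label{eq:tauK}
	\tau_K(L):=\sup_{Y\in\cP_K}\bbE\big[Y^2\,\ind_{\{|Y|>L\}}\big]
	\ \xrightarrow[\,L\to\infty\,]{}\ 0\,.
\end{equation}
\end{lemma}

The argument has two steps.
\begin{itemize}
\item In Section~\ref{sec:lemma} we prove Lemma~\ref{lem:ui} by induction on $K$. A polynomial of degree $K$ is a martingale, each increment being a new variable times a polynomial of degree at most $K-1$.
\item In Section~\ref{sec:main} we split $X_N$ into the independent contributions of the boxes, as in \cite{CC22}. Lemma~\ref{lem:ui} gives Lindeberg's condition for them directly, and we conclude by the classical computation with characteristic functions (cf.\ \cite[Section~27]{Bil95}).
\end{itemize}

\begin{remark}[Earlier work]
We claim no novelty for the statement of Lemma~\ref{lem:ui}, which can also be obtained by truncating the variables and applying hypercontractivity. It is moreover known that uniform integrability of the squares passes from martingale differences to their normalized sums. See the proof of \cite[Theorem~23.1]{Bil68}, which uses truncation and fourth moments in the stationary case, and the general statement in \cite[Lemma~A.2]{Jan25}, whose proof uses Burkholder's inequality. This is the closest result to our induction step, which we prove directly by the standard device of telescoping a smooth convex function along a martingale. Splitting off the last variable is familiar from the proof of Bonami's lemma \cite[Section~9.1]{OD14}. Our contribution is to combine these ideas into a proof of Theorem~\ref{th:main} in which the variables $\eta^N_t$ are never modified and no higher moment is estimated.

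For one application in \cite{CC22}, the log-normality of the polymer partition function, a concise proof was found by Cosco and Donadini \cite{CD24}. It is specific to that model and it uses hypercontractivity.
\end{remark}

\begin{remark}[Role of the degree]
The convergence \eqref{eq:tauK} is not uniform in $K$, which explains the need for \eqref{eq:h2}. For instance, take independent symmetric signs $\eta_{j,l}$ and set
\begin{equation*}
	X_N=\sum_{j=1}^{2^N}\eta_{j,0}\prod_{l=1}^N\frac{1+\eta_{j,l}}{2}\,.
\end{equation*}
Each summand has variance $2^{-N}$ and takes values in $\{-1,0,1\}$, so that $\tau_{N+1}(L)=1$ for $L<2^{N/2}$. Conditions \eqref{eq:h1} and \eqref{eq:h3} hold, as one sees by dividing the summands into $M$ groups of nearly equal size. However $X_N$ is integer valued, so it does not converge to $\cN(0,1)$.
\end{remark}

\subsection{Wiener chaos}

Let $\mu$ be a non-atomic measure, $\sigma$-finite as usual, on a Polish space $E$ with Borel $\sigma$-field $\cE$. Let $W$ be a Gaussian random measure on $(E,\cE,\mu)$, that is, a centered Gaussian process indexed by the sets of finite measure, with $\bbE[W(C)W(C')]=\mu(C\cap C')$. We write $I_k$ for the multiple Wiener integral of order $k$.

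Given symmetric kernels $f_{N,k}\in L^2(E^k)$ with $\sum_{k\ge1}k!\,\|f_{N,k}\|_{L^2}^2<\infty$, we define
\begin{equation*}
	\tilde X_N:=\sum_{k\ge1}I_k(f_{N,k})\,,\quad\
	\tilde\sigma_N^2(\bbB):=\sum_{k\ge1}k!\,\|f_{N,k}\ind_{\bbB^k}\|_{L^2}^2\,,\quad\
	\tilde r_N(K):=\sum_{k>K}k!\,\|f_{N,k}\|_{L^2}^2\,.
\end{equation*}
The next result is \cite[Theorem~2.5]{CC22}.

\begin{theorem}[Criterion for Wiener chaos]\label{th:wiener}
Assume \eqref{eq:h1}--\eqref{eq:h3} with $E,\tilde\sigma_N^2,\tilde r_N$ in place of $\bbT,\sigma_N^2,r_N$ and with measurable boxes. Then $\tilde X_N$ converges in distribution to $\cN(0,\sigma^2)$ as $N\to\infty$.
\end{theorem}

\section{Proof of Lemma~\ref{lem:ui}}
\label{sec:lemma}

We use induction on $K$. The elements of $\cP_0$ are constants in $[-1,1]$, hence $\tau_0(L)=0$ for $L\ge1$. For $K\ge1$ we will show that
\begin{equation}\label{eq:rec}
	\tau_K(2a)\le4\,\bigg\{\tau(L)+\tau_{K-1}(L)+\frac{2L^4}{a^2}\bigg\}
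	\qquad\text{for all } a\ge1\,,\ L>0\,.
\end{equation}
The induction step then follows by letting first $a\to\infty$ and then $L\to\infty$.

\subsection{Preparation}

Fix $Y\in\cP_K$ as in \eqref{eq:PK}, drop the superscript $N$, and label the points of $\bbT$ by $1,2,\ldots$ Grouping the sets $A$ according to their largest element, we write
\begin{equation*}
	Y=c_0+\sum_{n\ge1}c_n\,\eta_n\,R_n\,,
\end{equation*}
where $c_0:=q(\emptyset)$ and, for $n\ge1$,
\begin{equation*}
	c_n:=\bigg(\sum_{\max A=n}q(A)^2\bigg)^{1/2}\,,\qquad
	R_n:=\frac1{c_n}\sum_{\max A=n}q(A)\,\eta(A\setminus\{n\})
\end{equation*}
(we set $R_n:=0$ if $c_n=0$). Then $\sum_{n\ge0}c_n^2\le1$, and $R_n\in\cP_{K-1}$ is a function of $\eta_1,\ldots,\eta_{n-1}$. The partial sums $Y_n:=c_0+\sum_{l=1}^nc_l\,\eta_l\,R_l$ satisfy $\bbE[Y_n^2]\le1$ and converge to $Y$ in $L^2$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
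	\bbP(G_n)\le\frac2{a^2}\qquad\text{where}\qquad G_n:=\{|Y_{n-1}|>a\}\cup\{|Y_n|>a\}\,.
\end{equation}

\subsection{Proof of \texorpdfstring{\eqref{eq:rec}}{(3.1)}}

Consider the function $\varphi(x):=(\max\{|x|-a,0\})^2$. Its derivative is $2$-Lipschitz, and both $\varphi$ and $\varphi'$ vanish on $[-a,a]$. Therefore
\begin{equation*}
	\varphi(Y_n)-\varphi(Y_{n-1})\le\varphi'(Y_{n-1})\,c_n\,\eta_n\,R_n
	+c_n^2\,\eta_n^2\,R_n^2\,\ind_{G_n}\,.
\end{equation*}
Indeed, on $G_n$ this is Taylor's formula, while outside $G_n$ both sides are zero. The first term on the right has mean zero, because $\varphi'(Y_{n-1})R_n$ is integrable and independent of $\eta_n$. For the second term we use
\begin{equation*}
	\eta_n^2\,R_n^2\,\ind_{G_n}\le
	\eta_n^2\,\ind_{\{|\eta_n|>L\}}\,R_n^2+\eta_n^2\,R_n^2\,\ind_{\{|R_n|>L\}}+L^4\,\ind_{G_n}\,.
\end{equation*}
Since $\eta_n$ and $R_n$ are independent, with second moments at most one, we get by \eqref{eq:cheb}
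\begin{equation}\label{eq:step}
	\bbE[\varphi(Y_n)]-\bbE[\varphi(Y_{n-1})]\le
	c_n^2\,\bigg\{\tau(L)+\tau_{K-1}(L)+\frac{2L^4}{a^2}\bigg\}\,.
\end{equation}
We now sum over $n$. We have $\varphi(Y_0)=0$ because $|c_0|\le1\le a$, and $\bbE[\varphi(Y_n)]\to\bbE[\varphi(Y)]$ because $\sqrt\varphi$ is Lipschitz. Hence $\bbE[\varphi(Y)]$ is at most the quantity in braces in \eqref{eq:step}. As $x^2\,\ind_{\{|x|>2a\}}\le4\,\varphi(x)$, relation \eqref{eq:rec} follows.\qed

\section{Proof of Theorem~\ref{th:main}}
\label{sec:main}

Fix $u\in\R$. By L\'evy's continuity theorem, it is enough to prove that $\bbE[\rme^{\rmi uX_N}]\to\rme^{-u^2\sigma^2/2}$. Until the last step we also fix $N,M,K\in\N$ and $L>0$, and we abbreviate
\begin{equation*}
	v:=\sigma_N^2(\bbT)\,,\qquad s:=\max_{1\le j\le M}\sqrt{\sigma_N^2(\bbB_j)}\,.
\end{equation*}

\subsection{Reduction to independent boxes}

For $j=1,\ldots,M$ we set
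\begin{equation*}
	Z_j:=\sum_{A\subset\bbB_j,\ |A|\le K}q_N(A)\,\eta^N(A)\,,\qquad s_j:=\|Z_j\|_{L^2}\le s\,.
\end{equation*}
These random variables are centered, and they are independent since the boxes are disjoint. If $s_j>0$ then $Z_j/s_j\in\cP_K$, so that in all cases
\begin{equation}\label{eq:tail}
	\bbE\big[Z_j^2\,\ind_{\{|Z_j|>Ls\}}\big]\le s_j^2\,\tau_K(L)\,.
\end{equation}
A nonempty set $A$ lies in at most one box, hence by orthogonality
\begin{equation}\label{eq:Delta}
	\Delta:=\bigg\|X_N-\sum_{j=1}^MZ_j\bigg\|_{L^2}^2=v-\sum_{j=1}^Ms_j^2
	\le v-\sum_{j=1}^M\sigma_N^2(\bbB_j)+r_N(K)\,.
\end{equation}
The maps $x\mapsto\rme^{\rmi x}$ on $\R$ and $x\mapsto\rme^{-x}$ on $[0,\infty)$ are $1$-Lipschitz, which gives
\begin{equation}\label{eq:approx}
	\bigg|\bbE[\rme^{\rmi uX_N}]-\prod_{j=1}^M\bbE[\rme^{\rmi uZ_j}]\bigg|\le|u|\sqrt\Delta\,,\qquad
	\bigg|\rme^{-u^2v/2}-\prod_{j=1}^M\rme^{-u^2s_j^2/2}\bigg|\le u^2\Delta\,.
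\end{equation}

\subsection{Convergence of the characteristic function}

It remains to compare the two products. We apply the bound $|\rme^{\rmi x}-1-\rmi x+\frac12x^2|\le\min\{x^2,|x|^3\}$ to $x=uZ_j$, using the square when $|Z_j|>Ls$ and the cube otherwise. By \eqref{eq:tail},
\begin{equation*}
	\big|\bbE[\rme^{\rmi uZ_j}]-1+\tfrac12u^2s_j^2\big|\le u^2s_j^2\,\big\{\tau_K(L)+|u|Ls\big\}\,.
\end{equation*}
We also have $|\rme^{-u^2s_j^2/2}-1+\frac12u^2s_j^2|\le u^4s_j^2s^2$. Recall that $|\prod_jz_j-\prod_jw_j|\le\sum_j|z_j-w_j|$ for complex numbers of modulus at most one. Since $\sum_js_j^2\le v$, we deduce from \eqref{eq:approx} that
\begin{equation}\label{eq:bound}
	\big|\bbE[\rme^{\rmi uX_N}]-\rme^{-u^2v/2}\big|\le
	|u|\sqrt\Delta+u^2\Delta+u^2v\,\big\{\tau_K(L)+|u|Ls+u^2s^2\big\}\,.
\end{equation}

We now let $N\to\infty$ and then $M\to\infty$. Writing $r(K):=\limsup_{N\to\infty}r_N(K)$, we obtain from \eqref{eq:h1}, \eqref{eq:h3} and \eqref{eq:Delta} that
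\begin{equation*}
	\limsup_{N\to\infty}\big|\bbE[\rme^{\rmi uX_N}]-\rme^{-u^2\sigma^2/2}\big|\le
	|u|\sqrt{r(K)}+u^2\,r(K)+u^2\sigma^2\,\tau_K(L)\,.
\end{equation*}
The last term vanishes as $L\to\infty$ by Lemma~\ref{lem:ui}. The other two then vanish as $K\to\infty$ by \eqref{eq:h2}.\qed

\section{Proof of Theorem~\ref{th:wiener}}
\label{sec:wiener}

We only need the following facts from the construction of multiple integrals, see \cite{Ito51} or \cite[Section~1.1.2]{Nua06}.
\begin{itemize}
\item The indicators of products $C_1\times\cdots\times C_k$ of pairwise disjoint sets of finite measure span a dense subspace of $L^2(E^k)$. The map $I_k$ is linear and continuous in $L^2$, and it sends such an indicator to $W(C_1)\cdots W(C_k)$.
\item Multiple integrals are centered, those of different orders are orthogonal, and $\bbE[I_k(f)^2]=k!\,\|f\|_{L^2}^2$ for symmetric $f$.
\end{itemize}

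We repeat Section~\ref{sec:main} with $\tilde X_N,E,\tilde\sigma_N^2,\tilde r_N$ in place of $X_N,\bbT,\sigma_N^2,r_N$ and with
\begin{equation*}
	Z_j:=\sum_{k=1}^KI_k\big(f_{N,k}\,\ind_{\bbB_j^k}\big)\,.
\end{equation*}
We take for $\tau_K$ the function \eqref{eq:tauK} associated with a sequence of independent standard Gaussians. Relation \eqref{eq:Delta} holds by the second fact, so we only have to check \eqref{eq:tail} and the independence of the $Z_j$'s.

By the first fact, $Z_j$ is the limit in $L^2$ of finite linear combinations $P_n$ of products $W(C_1)\cdots W(C_k)$, with $k\le K$ and with disjoint $C_1,\ldots,C_k$. We may assume that these sets lie in $\bbB_j$, by intersecting them with $\bbB_j$. Thus $Z_j$ is a function of the restriction of $W$ to $\bbB_j$, and independence follows.

Next, write the finitely many sets which appear in $P_n$ as unions of disjoint cells $D_1,\ldots,D_m$ of finite measure, and discard the cells of measure zero. Then $P_n$ is a multi-linear polynomial of degree at most $K$ in the independent standard Gaussians $W(D_l)/\sqrt{\mu(D_l)}$. If $s_j>0$, it follows that for large $n$ the variable $U_n:=P_n/\|P_n\|_{L^2}$ satisfies $\bbE[U_n^2\,\ind_{\{|U_n|>L\}}]\le\tau_K(L)$. Along a subsequence $U_n\to Z_j/s_j$ almost surely. Since $x\mapsto x^2\,\ind_{\{|x|>L\}}$ is lower semicontinuous and $s_j\le s$, Fatou's lemma yields \eqref{eq:tail}. If $s_j=0$, then \eqref{eq:tail} is trivial.\qed

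\end{document}
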